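\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the ergodicity criterion for symmetric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pandazis and \v Sari\'c proved that a symmetric flute surface, or an end
symmetric surface with bounded handles, is parabolic exactly when its covering
group is of the first kind. For half-twists they showed that both properties
amount to the divergence of a series in the cuff lengths. We give a short proof
of these results. The series comes from a length estimate in Fermi coordinates,
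with no use of shears or horocycles, and parabolicity comes from an explicit
test function. The cuff lengths need not be monotone and the handles need not
be symmetric.
\end{abstract}

\maketitle

\section{Introduction}

A Riemann surface $X=\mathbb{H}/\Gamma$ without a Green's function is called
{\it parabolic}. Each of the following conditions is equivalent to parabolicity
(see \cite{Grigoryan,Nicholls}):
\begin{itemize}
\item ergodicity of the geodesic flow of $X$,
\item divergence of the Poincar\'e series of $\Gamma$ at the exponent $1$,
\item recurrence of Brownian motion on $X$.
\end{itemize}
The covering group of a parabolic surface is of the {\it first kind}, meaning
that its limit set is the whole circle. The converse fails in general.

Basmajian, Hakobyan and \v Sari\'c \cite{BHS} studied how to recognize a
parabolic surface from its Fenchel--Nielsen parameters. The basic example is a
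{\it flute surface}, a chain of punctured pairs of pants glued along closed
geodesics $\alpha_n$ with lengths $\ell_n$ and relative twists $t_n$. They
settled the case $t_n\equiv 0$. For $t_n\equiv\frac12$ and increasing lengths,
they showed that $\Gamma$ is of the second kind if
$\sum e^{-\sigma_n/2}<\infty$, where
\begin{equation}\label{eq:alt}
\sigma_n=\ell_n-\ell_{n-1}+\cdots+(-1)^{n-1}\ell_1 .
\end{equation}
Pandazis and \v Sari\'c \cite{PS} proved that divergence of this series implies
parabolicity. They also treated surfaces with finitely many ends, in which the
punctures are replaced by handles cut off by closed geodesics $\beta_n$.

This paper gives a short proof of the results of \cite{PS}. We use the term
{\it end symmetric} for both kinds of surface when every $t_n$ is $0$ or
$\frac12$ (see Definition \ref{def:sym}), and we put $\ell(\beta_n)=0$ for a
puncture. The first statement contains \cite[Theorems 1.1 and 1.2]{PS}
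(see Theorem \ref{thm:equiv}).

\begin{theorem}\label{thm:A}
An end symmetric surface $X=\mathbb{H}/\Gamma$ with
$\sup_n\ell(\beta_n)<\infty$ is parabolic if and only if $\Gamma$ is of the
first kind.
\end{theorem}

The second contains \cite[Theorems 1.3 and 1.5]{PS} (see Section
\ref{sec:half}). The proofs in \cite{PS} assume that the $\ell_n$ increase.
Here they are arbitrary.

\begin{theorem}\label{thm:B}
For an end symmetric surface $X=\mathbb{H}/\Gamma$ with $t_n\equiv\frac12$ and
$\sup_n\ell(\beta_n)<\infty$, in particular for any half-twist flute surface,
the following conditions are equivalent:
\begin{enumerate}
\item $\Gamma$ is of the first kind,
\item $\sum_{n=1}^\infty e^{-\sigma_n/2}=\infty$ in every end surface,
\item $X$ is parabolic.
\end{enumerate}
\end{theorem}

As in \cite[Corollary 1.4]{PS}, this decides the type of the half-twist flutes
$X_{a,b}$, $a,b>0$, from \cite[Example 9.9]{BHS}. Their lengths are
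$$
\ell_{2n}=a\log(n+1)+b\log n,\qquad \ell_{2n+1}=(a+b)\log(n+1)\qquad(n\ge1),
$$
and the value of $\ell_1>0$ is immaterial.

\begin{corollary}\label{cor:slice}
The surface $X_{a,b}$ is parabolic when $\min\{a,b\}\le2$. Otherwise its
covering group is of the second kind.
\end{corollary}

There are two later extensions of \cite{PS}. Hakobyan, Pandazis and \v Sari\'c
\cite{HPS} used shears to obtain a sufficient condition for parabolicity when
zero and half twists are mixed. They also allow the $\beta_n$ to cut off
surfaces of higher genus, with only an upper bound on $\ell(\beta_n)$.
Gordillo and Le Quellec \cite{GL} characterized parabolic flutes with twists in
$\{0,\frac12\}$, using decompositions that they call patchworks. Our argument
also covers mixed twists, but we claim no priority for that case and have not
compared it with \cite{GL} in detail.

We keep the first step of \cite{PS}, which is to fold the surface onto its
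front side and ask whether the nested lifts of the $\alpha_n$ shrink to a
point. The use of nested geodesics for flutes goes back to Basmajian
\cite{Basmajian}. In \cite{PS} the question is answered by inserting auxiliary
geodesics, computing three families of shears, estimating products in which the
constants must cancel exactly, and applying a criterion on horocyclic paths
derived from \cite{Saric}.

Theorem \ref{thm:series} replaces all of these steps. The strip between two
consecutive lifts is foliated by the curves equidistant from their common
perpendicular. These foliations fit together, and the distance to a fixed leaf,
measured along the orthogonal geodesics, is $1$-Lipschitz. Hence, if a segment
of length $L$ crosses all the strips, the leaf through its initial point has
length at most $Le^L$. The length of that leaf is comparable to the series in
Theorem \ref{thm:B}. The leaf is an equidistant version of the path of Saccheri
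summits in \cite[Theorem 9.6]{BHS}, which was used there for the other
implication. Comparing a path with a finite transversal is also the idea of
\cite[Proposition A.1]{PS}, where the path is horocyclic. For Theorem
\ref{thm:A}, a logarithmic cutoff and an extension by reflection, both standard
devices, replace the curve families and quasiconformal maps of \cite{PS}.

\section{Parabolic surfaces and the Dirichlet integral}

Write $D_A(u)=\int_A|\nabla u|^2$ for the Dirichlet integral, which is
conformally invariant. We use two classical facts about a non-compact surface
$X=\mathbb{H}/\Gamma$. First, if $X$ is parabolic then $\Gamma$ is of the first
kind (see \cite{Nicholls}). Second, fix a closed disk $K\subset X$. Then $X$ is
parabolic if and only if $\inf D_X(u)=0$, where $u$ ranges over the compactly
supported Lipschitz functions equal to $1$ on $K$
(see \cite[Theorem 5.1]{Grigoryan}). The following variant lets us ignore cusps.

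\begin{lemma}\label{lem:cap}
Suppose that there are locally Lipschitz functions $u:X\to[0,1]$ with $D_X(u)$
arbitrarily small, such that $u=1$ on $K$ and $\{u>0\}$ has finite hyperbolic
area. Then $X$ is parabolic.
\end{lemma}

\begin{proof}
Let $\chi_j=\max\{0,1-\operatorname{dist}(\cdot,K)/j\}$. The function
$\min\{u,\chi_j\}$ has compact support and equals $1$ on $K$. Its Dirichlet
integral is at most $D_X(u)+j^{-2}\operatorname{area}\{u>0\}$. Let $j\to\infty$.
\end{proof}

\section{Symmetric ends and nested half-planes}

For $n\ge1$, let $P_n$ be a geodesic pair of pants bounded by closed geodesics
$\alpha_n$, $\alpha_{n+1}$ and by a closed geodesic or puncture $\beta_n$. Glue
$P_n$ to $P_{n+1}$ along $\alpha_{n+1}$. Whenever $\beta_n$ is a geodesic,
attach to it, with any twist, a finite area hyperbolic surface $T_n$ whose only
boundary component is $\beta_n$. The result is an {\it end surface}, with
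boundary $\alpha_1$.

Take a connected finite area hyperbolic surface $X_0$ bounded by finitely many
closed geodesics, and glue an end surface to each of them. The union $X'$ may
be incomplete. As usual, the associated Riemann surface $X=\mathbb{H}/\Gamma$
is obtained by attaching half-planes to the boundary, if any, of the completion
of $X'$ (see \cite{BS}). The inclusion $X'\subset X$ induces an isomorphism of
fundamental groups. A flute surface is the case in which $X_0$ is a twice
punctured disk and every $\beta_n$ is a puncture. We do not index the end
surfaces in our notation.

Let $\ell_n=\ell(\alpha_n)$, and let $\eta_n$ be the shortest arc in $P_n$ from
$\alpha_n$ to $\alpha_{n+1}$. For $n\ge2$, the twist $t_n$ is $0$ when the feet
of $\eta_{n-1}$ and $\eta_n$ on $\alpha_n$ coincide, and it is $\frac12$ when
they are antipodal.

\begin{definition}\label{def:sym}
The surface $X$ is {\it end symmetric} if $t_n\in\{0,\frac12\}$ for all
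$n\ge2$ in every end surface.
\end{definition}

This includes the surfaces with symmetric ends of \cite[Section 4.2]{PS}, where
each $T_n$ is required to be a symmetric one-holed torus. The part of each of
their end surfaces that precedes $\alpha_1$ is absorbed into our $X_0$.

Fix an end surface of an end symmetric $X$. The three seams of $P_n$, one of
which is $\eta_n$, cut it into two congruent right-angled hexagons. If
$\beta_n$ is a puncture, one side of each hexagon degenerates to an ideal
vertex. The reflection of $P_n$ that exchanges the hexagons acts on each of
$\alpha_n$ and $\alpha_{n+1}$ as the reflection fixing the foot of $\eta_n$ and
its antipode. Since $t_n\in\{0,\frac12\}$, the reflections of $P_{n-1}$ and
$P_n$ agree on $\alpha_n$.

We can therefore choose one hexagon in each $P_n$ so that consecutive ones
share a side, and lift them in turn to adjacent hexagons $Q_n\subset\mathbb{H}$.
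Sending both hexagons of $P_n$ isometrically onto $Q_n$ defines a continuous
{\it folding map}
$$
F:\bigcup_n P_n\to\bigcup_n Q_n\subset\mathbb{H}.
$$
Let $g_n$ be the geodesic that contains the side $F(\alpha_n)$. It is a lift of
$\alpha_n$. Let $H_n\subset\mathbb{H}$ be the closed half-plane bounded by
$g_n$ that contains $Q_n$. The geodesics $g_n$ and $g_{n+1}$ have the common
perpendicular $F(\eta_n)$, and $Q_n$, $Q_{n+1}$ lie on opposite sides of
$g_{n+1}$. Hence $H_{n+1}$ lies in the interior of $H_n$, and $Q_n$ lies in the
closed strip $S_n$ between $g_n$ and $g_{n+1}$. In particular, the $Q_n$ have
disjoint interiors.

\section{The parabolicity of symmetric surfaces of the first kind}

The following statement contains Theorem \ref{thm:A}.

\begin{theorem}\label{thm:equiv}
For an end symmetric surface $X=\mathbb{H}/\Gamma$ with all
$\ell(\beta_n)\le M$, where $0<M<\infty$, the following conditions are
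equivalent:
\begin{itemize}
\item[(a)] $\Gamma$ is of the first kind,
\item[(b)] $\bigcap_n H_n=\emptyset$ for every end surface,
\item[(c)] $X$ is parabolic.
\end{itemize}
\end{theorem}

We begin with a lemma for the handles. It is not needed for flutes.

\begin{lemma}\label{lem:ext}
If $0<\ell(\beta_n)\le M$, then every Lipschitz function $u:P_n\to[0,1]$ has a
Lipschitz extension $u:P_n\cup T_n\to[0,1]$ with $D_{T_n}(u)\le C D_{P_n}(u)$,
where $C$ depends only on $M$. The zero function extends by zero.
\end{lemma}

\begin{proof}
Put $\ell=\ell(\beta_n)$. By the collar lemma \cite[Chapter 4]{Buser},
$\beta_n$ has an embedded collar in $P_n\cup T_n$ of width $w$ on each side,
where $\sinh w=1/\sinh(\ell/2)$. Each half has conformal modulus
$\ell^{-1}\arctan(\sinh w)$, which decreases in $\ell$. So for some $m=m(M)>0$
the collar contains a conformal copy of $(\mathbb{R}/\mathbb{Z})\times[-m,m]$,
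with the upper half $A$ in $P_n$ and the lower half in $T_n$. Let $c$ be the
mean of $u$ over the flat cylinder $A$. Put
$$
u(\theta,-y)=c+(1-y/m)\,\big(u(\theta,y)-c\big),\qquad 0\le y\le m,
$$
and $u=c$ on the rest of $T_n$. The Poincar\'e inequality on the fixed cylinder
$A$ gives
\[
D_{T_n}(u)\le 2D_A(u)+\frac{2}{m^2}\int_A(u-c)^2\,d\theta\,dy\le C D_A(u).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
The implication (c)$\Rightarrow$(a) was recalled in Section 2.

(a)$\Rightarrow$(b). Fix $o\in g_1$. Any $\gamma\in\Gamma$ is represented by a
loop in $X'$ based at the projection of $o$. By compactness the loop misses
some $\alpha_n$ with $n\ge2$. Its lift joins $o\notin H_n$ to $\gamma(o)$
without meeting $g_n$, so $\gamma(o)\notin H_n$. Thus the orbit $\Gamma o$
avoids $\bigcap H_n$.

Suppose that $z\in\bigcap H_n$. The ideal boundary arcs of the $H_n$ are nested
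and each subtends an angle of at least $\pi$ at $z$, so they share a
non-degenerate arc. The half-plane over this arc lies in $\bigcap H_n$ and
contains no point of $\Gamma o$. Hence $\Gamma$ is of the second kind.

(b)$\Rightarrow$(c). Fix an end surface. The closures of the $H_n$ in
$\mathbb{H}\cup\partial\mathbb{H}$ are nested, compact and convex, and have no
common point in $\mathbb{H}$. Their intersection is therefore a single ideal
point. Use the upper half-plane model with this point at $\infty$. By
compactness, every set that is bounded in the Euclidean metric misses $H_n$ for
large $n$. For $r>1$ the function
$$
f_r(z)=\begin{cases}
1, & |z|\le r,\\
2-\log|z|/\log r, & r\le|z|\le r^2,\\
0, & |z|\ge r^2,
\end{cases}
$$
has $D_{\mathbb{H}}(f_r)=\pi/\log r$. For large $r$, the function
$u=f_r\circ F$ equals $1$ on $\alpha_1$. It vanishes on all but finitely many
$P_n$, and
$$
\sum_n D_{P_n}(u)=2\sum_n D_{Q_n}(f_r)\le\frac{2\pi}{\log r}.
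$$
Extend $u$ over the $T_n$ by Lemma \ref{lem:ext}. Do this in each of the $k$
end surfaces, and put $u=1$ on $X_0$ and $u=0$ on $X\setminus X'$. Then $u$ is
locally Lipschitz and is supported on $X_0$ and finitely many of the $P_n$ and
$T_n$, a set of finite area. Moreover $D_X(u)\le 2\pi k(1+C)/\log r$. Let
$r\to\infty$ and apply Lemma \ref{lem:cap} with $K\subset X_0$.
\end{proof}

\section{The type of a symmetric surface from its cuff lengths}

It remains to express condition (b) in Fenchel--Nielsen parameters. We work in
one end surface of an end symmetric $X$.

\subsection{The equidistant path}
Put $d_n=\ell(\eta_n)$ and $\lambda_n=\ell_n/2$. Define $s_1=\lambda_1$ and,
for $n\ge2$,
\begin{equation}\label{eq:rec}
s_n=\begin{cases}
s_{n-1} & \text{if } t_n=0,\\
\lambda_n-s_{n-1} & \text{if } t_n=\frac12.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:series}
The set $\bigcap_n H_n$ is empty if and only if
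$\sum_{n=1}^\infty d_n\cosh s_n=\infty$.
\end{theorem}

\begin{proof}
Use Fermi coordinates $(x_n,y_n)\in\mathbb{R}\times[0,d_n]$ on the strip $S_n$.
Here $x_n$ is the signed distance to $F(\eta_n)$, positive on the side of
$Q_n$, and $y_n$ is the position of the nearest point of $F(\eta_n)$. The
hyperbolic metric is
\begin{equation}\label{eq:fermi}
dx_n^2+\cosh^2(x_n)\,dy_n^2 .
\end{equation}
On $g_n$, both $x_{n-1}$ and $x_n$ are arclength parameters that map the common
side of $Q_{n-1}$ and $Q_n$ onto $[0,\lambda_n]$. They vanish at the same
endpoint of this side if $t_n=0$, and at opposite endpoints if $t_n=\frac12$.
So on $g_n$ we have $x_n=x_{n-1}$ in the first case and
$x_n=\lambda_n-x_{n-1}$ in the second. By \eqref{eq:rec}, the formula
$$
h=|x_n-s_n|\quad\text{on }S_n
$$
therefore defines a continuous function on $\bigcup S_n$. By \eqref{eq:fermi},
the change in $h$ along a path is at most the length of the path. The set
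$\{h=0\}$ is itself a path. It starts at a point $o\in g_1$ and crosses each
$S_n$ in an arc of length $d_n\cosh s_n$.

If the series converges, this path has finite length. It then converges to a
point of $\mathbb{H}$, which lies in every $H_n$.

Conversely, let $z\in\bigcap H_n$, and let $L$ be the length of the geodesic
segment $[o,z]$. The segment crosses $S_1,S_2,\dots$ in turn. Since $h(o)=0$,
on $[o,z]\cap S_n$ we have $|x_n-s_n|\le L$, and hence
$\cosh x_n\ge e^{-L}\cosh s_n$. The coordinate $y_n$ runs through all of
$[0,d_n]$, so by \eqref{eq:fermi} this piece has length at least
$e^{-L}d_n\cosh s_n$. Summing over $n$ gives
\[
\sum_{n=1}^\infty d_n\cosh s_n\le Le^L<\infty. \qedhere
\]
\end{proof}

\subsection{The half-twist surfaces}\label{sec:half}
When $t_n\equiv\frac12$, formulas \eqref{eq:alt} and \eqref{eq:rec} give
$s_n=\sigma_n/2$ and $\lambda_n=s_{n-1}+s_n$. We write $A_n\asymp B_n$ if
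$A_n/B_n$ lies between two positive constants independent of $n$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorems \ref{thm:equiv} and \ref{thm:series}, we must show that
$\sum d_n\cosh s_n$ and $\sum e^{-s_n}$ converge or diverge together. Put
$b_n=\ell(\beta_n)/2$. The hexagon formula \cite[Theorem 2.4.1]{Buser} for
$Q_n$, which remains valid in the limit $b_n=0$, reads
\begin{equation}\label{eq:hex}
\cosh d_n
=\frac{\cosh b_n+\cosh\lambda_n\cosh\lambda_{n+1}}
      {\sinh\lambda_n\sinh\lambda_{n+1}}
=1+\frac{\cosh b_n+\cosh(\lambda_n-\lambda_{n+1})}
        {\sinh\lambda_n\sinh\lambda_{n+1}} .
\end{equation}
Convergence of either series forces $\lambda_n\to\infty$. For the first, this
is because $d_n\to0$ and $\cosh d_n\ge\coth\lambda_n$. For the second, it is
because $s_n\to\infty$. So we may assume that $\lambda_n\to\infty$.

Since the $b_n$ are bounded, the last fraction in \eqref{eq:hex} is then
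comparable to
$e^{|\lambda_n-\lambda_{n+1}|-\lambda_n-\lambda_{n+1}}
=e^{-2\min\{\lambda_n,\lambda_{n+1}\}}$. Thus $d_n\to0$ and
\begin{equation}\label{eq:d}
d_n\asymp e^{-\lambda_n}+e^{-\lambda_{n+1}} .
\end{equation}
Using $s_n-\lambda_n=-s_{n-1}$ and $s_n-\lambda_{n+1}=-s_{n+1}$, we get, for
$n\ge2$,
$$
2d_n\cosh s_n=d_ne^{s_n}+d_ne^{-s_n}
\asymp e^{-s_{n-1}}+e^{-s_{n+1}}+d_ne^{-s_n}.
$$
As the $d_n$ are bounded, the right side is summable if and only if
$\sum e^{-s_n}<\infty$.
\end{proof}

\begin{remark}
When $t_n\equiv0$, the sequence $s_n$ is constant. Estimate \eqref{eq:d}, which
does not involve the twists, then turns the criterion into
$\sum e^{-\ell_n/2}=\infty$. This recovers \cite[Theorem 9.4]{BHS} and
\cite[Theorem 5.6]{PS}.
\end{remark}

\subsection{A two-parameter family of flutes}
For $X_{a,b}$, induction using $\sigma_1=\ell_1$ and
$\sigma_n=\ell_n-\sigma_{n-1}$ gives
$$
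\sigma_{2n}=a\log(n+1)-\ell_1,\qquad \sigma_{2n+1}=b\log(n+1)+\ell_1 .
$$
Hence $\sum e^{-\sigma_n/2}$ diverges exactly when $\sum(n^{-a/2}+n^{-b/2})$
does, that is, when $\min\{a,b\}\le2$. Corollary \ref{cor:slice} now follows
from Theorem \ref{thm:B}.

\end{document}
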